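# The Atiyah–Patodi–Singer theorem for non-compact boundaries, without curvature bounds or a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a relative Atiyah–Patodi–Singer index theorem for complete manifolds with non-compact boundary. No bound on curvature, injectivity radius or potential is assumed. Zero may lie in the continuous spectrum of both the operator and its boundary operator. The boundary term is the spectral relative eta invariant, which we show exists in this generality. We deduce the conjecture of Braverman and Shi in full. We also construct rho invariants for complete metrics of positive scalar curvature on open spin manifolds, and prove that they are locally constant under smooth convergence on compact sets. For many open manifolds, it follows that the moduli space of all such metrics has infinitely many connected components.

## 1. Introduction

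### 1.1 Setting

All manifolds are complete Riemannian manifolds. A *Dirac-type operator* is a formally self-adjoint first-order operator $T$ on a Hermitian bundle such that $[T,\zeta]=c(d\zeta)$ for functions $\zeta$, with $c(\xi)^2=-|\xi|^2$. Its smooth zero-order part is arbitrary. We write $\|s\|_K$ for the $L^2$-norm over $K$, and $\|\cdot\|_1$ for the trace norm.

Two such operators *coincide at infinity* if the manifolds, bundles and operators are identified isometrically outside compact sets $K_0,K_1$. Let $U$ be the common complement. For functions $a_0,a_1$ on the two manifolds put
$$\int^{\rm rel}a=\int_{K_1}a_1-\int_{K_0}a_0+\int_U(a_1-a_0).$$

Let $A_0,A_1$ coincide at infinity on $n$-manifolds without boundary, $n\ge1$. Extend functions of $A_j$ by zero to $L^2(K_0\sqcup K_1\sqcup U)$. Following [M2, S1], put
$$\Theta(t)=\operatorname{Tr}\big(A_1e^{-tA_1^2}-A_0e^{-tA_0^2}\big),\qquad 
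\eta(A_1,A_0)=\operatorname*{f.p.}_{\epsilon\to0}\frac1{\sqrt\pi}\int_\epsilon^\infty t^{-1/2}\Theta(t)\,dt,$$
where f.p. denotes the constant term of the asymptotic expansion. In all our index formulas the small-time expansion of $\Theta$ has no $t^{-1/2}$ term (Proposition 3.2). So $\eta(A_1,A_0)$ is the regular value at $s=0$ of the relative eta function
$$\Gamma\big(\tfrac{s+1}2\big)^{-1}\int_0^\infty t^{(s-1)/2}\Theta(t)\,dt,$$
with the integrals over $(0,1]$ and $[1,\infty)$ continued separately.

Next, let $X$ have dimension $n+1$ and boundary $Y$, possibly empty or non-compact. Let $D$ be an odd Dirac-type operator on $E^+\oplus E^-$, with grading operator $\Gamma$. We always assume a product structure on a collar $(-\varepsilon,0]\times Y$ with coordinate $u$. Identify $E^-$ with $E^+$ there by Clifford multiplication with the inward normal. Then
$$D^+=-\partial_u+A,\qquad D^-=\partial_u+A,$$
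where $A$ is the *boundary operator*. Identifications at infinity are required to respect gradings and product structures.

The APS boundary condition for $D^+$ is $1_{[0,\infty)}(A)s|_Y=0$. Its adjoint is the condition $1_{(-\infty,0)}(A)s|_Y=0$ for $D^-$. Sections in the domains of these problems have boundary values in $\operatorname{dom}|A|^{1/2}$ [BS1, BB]. We write $\operatorname{ind}_{\rm APS}D$ for the difference of the dimensions of their $L^2$-kernels.

Extend $D$ to $\hat X=X\cup Z$, where $Z=[0,\infty)\times Y$. For $K\subset X$ put $\hat K=K\cup([0,\infty)\times(K\cap Y))$. For $b\ge0$, the set $\{u\le b\}$ is understood to contain $X$. The index density $\alpha$ is the constant term of $\operatorname{str}e^{-tD^2}(x,x)$ as $t\to0$.

### 1.2 Previous results

For compact $X$ the index formula is due to Atiyah, Patodi and Singer [APS]. For empty boundary, Gromov and Lawson [GL2] proved a relative index theorem for operators that are invertible at infinity. Carron [C1] extended it to operators that are *non-parabolic at infinity*, which need not be Fredholm.

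For non-compact boundary, formulas are known in special geometries. Müller [M1] and Hassell–Mazzeo–Melrose [HMM] treated boundaries with cylindrical ends. Fox and Haskell [FH] treated bounded geometry with suitably growing potentials. Bär and Bandara [BB] developed the general theory of the boundary value problems.

Braverman and Shi [BS1, BS2] showed that the APS problem is Fredholm for strongly Callias-type operators. These are Dirac operators with a potential that grows at infinity. For an almost compact cobordism $(X,\mathcal D)$ between two such operators $\mathcal A_0,\mathcal A_1$ (see §6), they defined
$$\eta_{\rm BS}(\mathcal A_1,\mathcal A_0)=2\Big(\operatorname{ind}_{\rm APS}\mathcal D-\int_X\alpha\Big)+\dim\ker\mathcal A_0+\dim\ker\mathcal A_1.$$
They conjectured that $\eta_{\rm BS}$ equals the spectral invariant $\eta$ whenever the latter exists [BS1, §1.4].

The best results so far are due to Shi.

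* In [S1] he constructed $\eta$ for operators invertible at infinity, assuming bounded sectional curvature and a lower bound on the Weitzenböck term.
* Under these assumptions he proved the conjecture for two operators on the same Dirac bundle. For different manifolds he proved it modulo $2\mathbb Z$, assuming bounded geometry and further estimates.
* In [S2] he proved an index formula for the spin Dirac operator on cobordisms between metrics with uniformly positive scalar curvature and bounded sectional curvature. There he raised the problem of removing the curvature bound.

### 1.3 New results

We remove both the curvature bounds and the spectral gap.

**Definition.** $A$ is *locally invertible* if for every compact $K$ there is $C_K$ with $\|s\|_K\le C_K\|As\|$ for all $s\in C_c^\infty$.

$D$ is *non-parabolic at infinity* if there is a compact $L\subset X$ such that, for every compact $K\subset X$,
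$$\|s\|_{\hat K}+\|As\|_Z\le C_K\big(\|Ds\|+\|s\|_{\hat L}\big),\qquad s\in C_c^\infty(\hat X).\tag{NP}$$

For empty boundary, (NP) is Carron's condition. Let $W\subset H^1_{\rm loc}$ be the completion of $C_c^\infty(\hat X)$ in the norm $\|Ds\|+\|s\|_{\hat L}$. Let $N_e$ be the kernel of $D$ on $W$, and let $N\subset N_e$ be its kernel on $L^2(\hat X)$. The *extended index* is
$$\operatorname{ind}_eD=\dim N_e^+-\dim N^-.$$

**Theorem A.** *Let $A_0,A_1$ coincide at infinity. Then $f(A_1)-f(A_0)$ is trace class for every Schwartz function $f$, and $\Theta(t)\sim\sum_{k\ge0}b_kt^{(k-n-1)/2}$ as $t\to0$.*

*As $t\to\infty$, $\Theta(t)=O(1/t)$ if both operators are locally invertible, and $\Theta$ decays exponentially if both are Fredholm. In either case $\eta(A_1,A_0)$ exists.*

**Theorem B (main theorem).** *Let $(X_0,D_0)$ and $(X_1,D_1)$ coincide at infinity. Suppose that $D_0$ is non-parabolic at infinity, $A_0$ is locally invertible, and $A_1$ has no $L^2$-kernel. Then $D_1$ is non-parabolic at infinity, $A_1$ is locally invertible, both extended indices are finite, and*
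$$\operatorname{ind}_eD_1-\operatorname{ind}_eD_0=\int^{\rm rel}\alpha-\frac12\,\eta(A_1,A_0).$$
*If $N_e=N$ for $D_0$, then the same holds for $D_1$. In that case $\operatorname{ind}_eD_j$ equals both $\operatorname{ind}_{\rm APS}D_j$ and the $L^2$-index on $\hat X_j$.*

For example, the hypotheses on $D_0$ and $A_0$ hold for the Dirac operator of any connected even-dimensional spin manifold with $\operatorname{scal}\ge0$ outside a compact set and $\operatorname{scal}>0$ on the boundary (Lemma 4.1). By Hardy's inequality they also hold, with $N_e=0$, on the Euclidean half-space when $n\ge3$. There both operators have spectrum $\mathbb R$.

Local invertibility cannot be dropped. On $[0,1]\times\mathbb R$ take $D_j^+=\partial_x-i\partial_y+j\,\theta(x)a(y)$, where $a\in C_c^\infty$ is real, $\theta=0$ near $0$, and $\theta=1$ near $1$. The boundary operators have no $L^2$-kernel and are gauge equivalent, so $\Theta=0$. But $\int^{\rm rel}\alpha=\pm\frac1{2\pi}\int a$ need not be an integer.

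In the Fredholm case the boundary operators may have kernels. Put $h_j=\dim\ker A_j$.

**Theorem C.** *Let $(X_0,D_0)$ and $(X_1,D_1)$ coincide at infinity. Suppose that $A_0$, $A_1$ and both APS problems are Fredholm. Then*
$$\operatorname{ind}_{\rm APS}D_1-\operatorname{ind}_{\rm APS}D_0=\int^{\rm rel}\alpha-\frac{\eta(A_1,A_0)+h_1-h_0}2 .$$

For $X_0=\emptyset$, Theorem C is the APS theorem. For empty boundary, Theorem B recovers the theorems of Gromov–Lawson and Carron.

**Corollary D (Braverman–Shi conjecture).** *For every pair of cobordant self-adjoint strongly Callias-type operators, $\eta(\mathcal A_1,\mathcal A_0)$ exists and equals $\eta_{\rm BS}(\mathcal A_1,\mathcal A_0)$.*

The absence of a gap hypothesis has a geometric application. Let $M$ be a connected odd-dimensional spin manifold without boundary. Let $\operatorname{Riem}^+(M)$ be the space of all complete metrics with $\operatorname{scal}>0$, with the topology of smooth convergence on compact sets.

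Let $G$ be a finite group, and let $P\to M$ be a principal $G$-bundle that is trivial outside a compact set. Let $A_g^P$ be the Dirac operator of $g$ twisted by the flat bundle $P\times_G\mathbb C[G]$. Let $A_g^{\rm triv}$ be the same operator for the trivial $G$-bundle.

**Theorem E.**

1. *The invariant $\rho_P(g)=\eta(A_g^P,A_g^{\rm triv})$ is defined, rational and locally constant on $\operatorname{Riem}^+(M)$.*
2. *Suppose that $\dim M=4k+3\ge7$, that $\operatorname{Riem}^+(M)\neq\emptyset$, and that $P$ has non-trivial holonomy along some element of finite order in $\pi_1M$. Then $\operatorname{Riem}^+(M)$ has infinitely many connected components. If $\pi_1M$ is finitely generated, so does $\operatorname{Riem}^+(M)/\operatorname{Diff}(M)$.*

Part 2 applies, for example, to $\mathbb{RP}^7\# M'$ for any open spin $7$-manifold $M'$ with $\operatorname{Riem}^+(M')\ne\emptyset$.

Results of this kind were known for closed manifolds [BG, PS] and for compact manifolds with collared boundary [CSZ]. Shi [S2] treated uniformly positive metrics of bounded geometry that are fixed at infinity. Chang, Weinberger and Yu [CWY] constructed a manifold whose space of uniformly positive metrics has uncountably many components. In Theorem E the scalar curvature may decay arbitrarily fast, and the metrics may vary freely at infinity.

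The main step of the paper is the large-time limit in §5. Local invertibility makes low-energy sections small on the strip $\hat K$ where the two operators differ. This smallness replaces exponential decay.

## 2. Trace estimates

Throughout, $m=n+3$, $0<\delta\le1$, and $f_\delta(\lambda)=f(\lambda/\delta)$. The symbol $|f|$ denotes a continuous seminorm on the Schwartz space $\mathcal S$, which may grow from line to line. We say that $f$ has *band $r$* if $\operatorname{supp}\hat f\subset[-r,r]$. We use four standard facts.

**(S1)** In the absence of boundary, a Dirac-type operator $T$ is essentially self-adjoint on $C_c^\infty$, and $e^{i\sigma T}$ propagates at speed at most one [Ch, CGT]. The kernel of $f(T)$ is smooth and depends continuously on $f\in\mathcal S$. If $f$ has band $r$, its value at $(x,x)$ is determined by $T$ on any ball about $x$ of radius greater than $r$. The usual local heat expansions hold uniformly on compact sets.

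**(S2)** For $B\Subset B'$ we have $\|s\|_{H^k(B)}\le C\sum_{i\le k}\|T^is\|_{B'}$. If $k$ exceeds the dimension, the restriction $H^k(B')\to L^2(B)$ is trace class.

**(S3)** If a trace class operator has a continuous kernel, its pointwise trace on the diagonal has $L^1$-norm at most the trace norm, and integrates to the trace.

**(S4)** A dyadic partition of $\hat f$ gives $f=\sum_{k\ge0}f_k$ in $\mathcal S$, where $f_k$ has band $2^k$ and is even if $f$ is. The sum $\sum2^k|f_k|$ is bounded by a continuous seminorm of $f$.

For self-adjoint $T_j$ on separable Hilbert spaces $\mathcal H_j$ and bounded $V:\mathcal H_0\to\mathcal H_1$, consider the double operator integral (cf. [BiS])
$$\Phi_f(V)=\frac i{2\pi}\int_{\mathbb R}\hat f(\nu)\int_0^\nu e^{i\sigma T_1}Ve^{i(\nu-\sigma)T_0}\,d\sigma\,d\nu .$$
Suppose $J$ is bounded, maps $\operatorname{dom}T_0$ into $\operatorname{dom}T_1$, and satisfies $T_1J-JT_0=V$. Then Duhamel's formula gives
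$$f(T_1)J-Jf(T_0)=\Phi_f(V).\tag{2.1}$$

**Lemma 2.1.** *Put $R_j=(T_j/\delta+i)^{-1}$. For every bounded $V$,*
$$\|\Phi_{f_\delta}(V)\|_1\le\delta^{-1}|f|\big(\|R_1^mVR_0\|_1+\|R_1VR_0^m\|_1\big).$$

*Proof.* By scaling we may take $\delta=1$. Put $g=(\lambda+i)^{2m}f$. We claim that
$$\Phi_f(V)=\Phi_g(R_1^mVR_0^m)-\sum_{a=1}^m\Big(g(T_1)R_1^{m+a}VR_0^{m+1-a}+R_1^aVR_0^{2m+1-a}g(T_0)\Big).$$
For $V$ of rank one, a matrix element of $\Phi_f(V)$ is the integral of $(f(\lambda)-f(\mu))/(\lambda-\mu)$ against a product of two spectral measures. The claim is then the Leibniz rule for divided differences, applied to $f=(\lambda+i)^{-m}\,g\,(\lambda+i)^{-m}$. The general case follows by bounded strong approximation of $V$ by operators of finite rank.

The first term has trace norm at most $\|\nu\hat g\|_{L^1}\|R_1^mVR_0^m\|_1$. Every other term contains $R_1^mVR_0$ or $R_1VR_0^m$ as a factor. ∎

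For operators coinciding at infinity, a *cutoff* $\chi$ is a pair of compactly supported smooth functions with values in $[0,1]$ that equal $1$ near $K_j$ and agree on $U$. By completeness, the distance to $K_j$ is the infimum of the lengths of curves leaving every compact subset of $U$. It is therefore the same for both $j$, so arbitrarily large cutoffs exist. We put $\varphi=1-\chi$.

**Proof of Theorem A.** Fix a cutoff with support $K$. By (2.1) with $J=\varphi$,
$$f(A_1)-f(A_0)=f(A_1)\chi-\chi f(A_0)+\Phi_f(c(d\varphi)).$$
Let $\gamma$ and $\beta$ be the maxima of $\|1_KR\|$ and $\|1_KR^m\|_1$ over $R=(A_j/\delta\pm i)^{-1}$. Both are finite by (S2). Lemma 2.1 gives
$$\|f_\delta(A_1)-f_\delta(A_0)\|_1\le C|f|\,(1+\gamma/\delta)\,\beta .$$
Hence
$$\tau(f):=\operatorname{Tr}\big(f(A_1)-f(A_0)\big)=\int^{\rm rel}\operatorname{tr}f(A_j)(y,y)$$
is a tempered distribution.

As $t\to0$, the function $\lambda e^{-t\lambda^2}$ differs by $O(t^\infty)$ in $\mathcal S$ from a function of band $1$. By (S1), $\Theta(t)$ is therefore, up to $O(t^\infty)$, a difference of integrals of heat densities over fixed compact sets. This gives the expansion.

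Suppose that both operators are locally invertible. We have $\|A_jR\|\le\delta$, and $\|A_j^kR^m\|\le\delta$ for $1\le k\le m$. Local invertibility and (S2) give $\beta,\gamma\le C\delta$. Thus
$$|\tau(f_\delta)|\le C\delta|f|.\tag{2.2}$$
Taking $f=\lambda e^{-\lambda^2}$ and $\delta=t^{-1/2}$ gives $\Theta(t)=\delta\,\tau(f_\delta)=O(1/t)$.

If both operators are Fredholm, choose $a>0$ such that their spectra meet $(-2a,2a)$ at most in $0$. Choose a smooth $\vartheta$ that vanishes on $[-a,a]$ and equals $1$ outside $(-2a,2a)$. Then
$$\tau(f)=\tau(\vartheta f)+(h_1-h_0)f(0),\tag{2.3}$$
which gives the exponential decay. ∎

## 3. The relative supertrace

Let $(X_j,D_j)$ coincide at infinity. This section uses no spectral hypothesis. The operators on $\hat X_j$ agree outside the sets $\hat K_j$, and we use these sets to define $\int^{\rm rel}$. Cutoffs are chosen independent of $u$ near $Y_j$, and are extended independently of $u$.

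For use in §5 we allow a finite-rank modification. An *augmentation* of $D$ is an operator
$$\mathbf D=\begin{pmatrix}D&F^*\\F&0\end{pmatrix}\quad\text{on }\ \mathcal H=L^2(\hat X)\oplus\mathcal F.$$
Here $\mathcal F$ is a finite-dimensional graded Hilbert space, possibly zero. The map $F$ is odd and is given by pairing with sections in $C_c^\infty(\operatorname{int}X)$.

Fix augmentations $\mathbf D_j$ and a cutoff $\chi$ equal to $1$ on the supports of these sections. Put $K=\operatorname{supp}\chi$. Let $J:\mathcal H_0\to\mathcal H_1$ be multiplication by $\varphi$, extended by zero on $\mathcal F_0$. Then
$$V=\mathbf D_1J-J\mathbf D_0=c(d\varphi)$$
is bounded, odd, and supported in $\hat K$.

For even $f\in\mathcal S$, let $\kappa_j(f)$ be the pointwise supertrace of the kernel of the $L^2$-block of $f(\mathbf D_j)$. Put
$$S(f;\mathbf D)=\int^{\rm rel}\kappa(f)+\operatorname{str}_{\mathcal F_1}f(\mathbf D_1)-\operatorname{str}_{\mathcal F_0}f(\mathbf D_0).$$
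Let $\|S\|(f)$ be the sum of the absolute values of the last two terms and the $L^1$-norms of
$$(1-\varphi^2)\kappa_0,\qquad(1-\varphi^2)\kappa_1,\qquad\varphi^2(\kappa_1-\kappa_0).$$
If $\|S\|(f)$ is finite, then $S(f;\mathbf D)$ converges absolutely and is bounded by it.

**Lemma 3.1.** *Let $f$ be even of band $r\ge1$. Put $\Omega=\hat K\cap\{u\le2r/\delta\}$, let $1_\Omega$ act as the identity on $\mathcal F_j$, and put $R_j=(\mathbf D_j/\delta+i)^{-1}$. Then*
$$\|S\|(f_\delta)\le|f|\Big(\sum_j\|1_\Omega R_j^m\|_1+\delta^{-1}\|R_1^mV1_\Omega R_0\|_1+\delta^{-1}\|R_1V1_\Omega R_0^m\|_1\Big).$$

*Proof.* The function $f_\delta$ has band $b=r/\delta$. For times $|\sigma|\le b$, a wave starting in $\{u>b\}$ does not enter $X_j$. It therefore evolves in the same way under $\mathbf D_j$ and under the product operator on $\mathbb R\times Y_j$. The square of that operator is $-\partial_u^2+A_j^2$ on both $E^+$ and $E^-$. Hence $\kappa_j(f_\delta)=0$ for $u>b$.

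By (S3), the terms with $1-\varphi^2$ and the finite-dimensional terms are bounded by
$$\|1_\Omega f_\delta(\mathbf D_j)\|_1\le|f|\,\|1_\Omega R_j^m\|_1.$$

The remaining density $\varphi^2(\kappa_1-\kappa_0)$ is the pointwise supertrace of $J^*\Phi_{f_\delta}(V)$. Its $L^1$-norm is thus at most $\|\Phi_{f_\delta}(V)1_{u\le b}\|_1$. For $|\sigma|\le b$, waves starting in $\{u>2b\}$ stay in $\{u>b\}$. Taking adjoints, waves starting in $\{u\le b\}$ stay in $\{u\le2b\}$. Therefore
$$\Phi_{f_\delta}(V)1_{u\le b}=\Phi_{f_\delta}(V1_\Omega)1_{u\le b},$$
and Lemma 2.1 applies. ∎

**Proposition 3.2.** *The functional $f\mapsto S(f;D)$ is defined and continuous on even Schwartz functions. The function $S(t)=S(e^{-t\lambda^2};D)$ satisfies*
$$S'(t)=-\frac{\Theta(t)}{2\sqrt{\pi t}}.\tag{3.1}$$
*The expansion of $\Theta$ has no $t^{-1/2}$ term. Whenever $\eta(A_1,A_0)$ exists,*
$$\lim_{t\to\infty}S(t)=\int^{\rm rel}\alpha-\tfrac12\eta(A_1,A_0).\tag{3.2}$$

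*Proof.* Take $\mathcal F_j=0$ and $\delta=1$. The set $\Omega$ is covered by $K$ and $O(r)$ translates of a fixed compact subset of $Z$. The constants in (S2) are invariant under these translations, so Lemma 3.1 gives $\|S\|(f)\le Cr|f|$. Convergence and continuity follow from (S4).

For even $k\in\mathcal S$ put
$$(\mathcal Mk)(\lambda)=\frac\lambda{2\pi}\int_{\mathbb R}k\big(\sqrt{\xi^2+\lambda^2}\big)\,d\xi.$$
The map $\mathcal M$ is continuous into $\mathcal S$, because radial extension is continuous from even Schwartz functions to $\mathcal S(\mathbb R^2)$. We claim that
$$S(\lambda^2k;D)=\tau(\mathcal Mk).\tag{3.3}$$
By continuity we may assume that $k$ has band $r$.

Put $f=\lambda^2k$ and $g=\lambda k$. For $\zeta\in C_c^\infty(\hat X_j)$, the operator $\zeta g(D_j)$ is odd and has a smooth compactly supported kernel. Cyclicity gives $\operatorname{Str}(D_j\zeta g(D_j))=-\operatorname{Str}(\zeta f(D_j))$. Hence
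$$\operatorname{Str}(\zeta f(D_j))=-\tfrac12\operatorname{Str}\big(c(d\zeta)g(D_j)\big).$$

Take $\zeta=\psi(u)\chi$. Here $\chi$ is any cutoff equal to $1$ on the $(r+1)$-neighbourhood of $K_j$, and $\psi$ equals $1$ for $u\le r+1$ and vanishes for large $u$. By (S1), the difference of the left sides for $j=1,0$ is $S(f;D)$. On the right, the terms containing $d\chi$ cancel.

On the support of $\psi'$ we may compute on $\mathbb R\times Y_j$. There
$$\Gamma c(du)D_j=\operatorname{diag}(-\partial_u+A_j,\ \partial_u+A_j).$$
Fourier transformation in $u$ gives
$$\operatorname{str}\big(c(du)g(D_j)\big)(x,x)=2\operatorname{tr}(\mathcal Mk)(A_j)(y,y),\qquad x=(u,y).$$
Since $\int\psi'=-1$, we obtain $S(f;D)=\int^{\rm rel}\chi\operatorname{tr}(\mathcal Mk)(A_j)(y,y)$. Letting $\chi\to1$ proves (3.3).

The choice $k=e^{-t\lambda^2}$ gives (3.1). As in the proof of Theorem A, $S(t)$ has a small-time expansion in powers of $t$ with local coefficients. Their densities vanish on $Z$, so the constant term is $\int^{\rm rel}\alpha$. There is no logarithmic term. Integrating (3.1) gives the remaining assertions. ∎

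Identities of the type (3.1) go back to [APS]; see also [M1].

## 4. Extended solutions

Let $A$ act diagonally on $E^+\oplus E^-$ over $Z$. Integration by parts gives
$$\|Ds\|_Z^2=\|\partial_us\|_Z^2+\|As\|_Z^2+\langle\Gamma As(0),s(0)\rangle.\tag{4.1}$$
On $\mathbb R\times Y$ the same identity holds without the boundary term. Cutting off in the collar therefore gives
$$\|As\|_Z\le C(\|Ds\|+\|s\|),\qquad s\in\operatorname{dom}D.\tag{4.2}$$
We also use unique continuation for Dirac-type operators: a solution of $Ds=0$ on $\hat X$ is determined by its restriction to $\operatorname{int}X$.

**Lemma 4.1.**

1. *If $D_0$ and $D_1$ coincide at infinity and $D_0$ satisfies (NP), then so does $D_1$.*
2. *If $D$ is Fredholm on $\hat X$, then (NP) holds and $N_e=N$.*
3. *Suppose $A^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R\ge0$ and $\mathcal R$ is positive definite somewhere on each component. Then $A$ is locally invertible.*
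4. *Suppose that $X$ has finitely many components, $A$ is locally invertible, and $D^2=\nabla^*\nabla+\mathcal R$ with $\mathcal R\ge0$ on $X$ outside a compact set. Then (NP) holds. If $\mathcal R>0$ everywhere, then $N_e=0$.*

*Proof.* (1) Write $s=\varphi s+\chi s$. Apply (NP) for $D_0$ to $\varphi s$, and (4.2) to $\chi s$. Enlarge $L$ to contain $\operatorname{supp}\chi$, so that the commutator terms are bounded by $C\|s\|_{\hat L}$.

(2) Choose $L$ so that restriction to $L$ is injective on the finite-dimensional space $N$. Then $\|Ds\|+\|s\|_{\hat L}$ is equivalent to the graph norm. Now use (4.2).

(3) Let $B$ be a connected relatively compact smooth domain, and $B_0\subset B$ a non-empty open set. The inequalities of Kato and Poincaré give
$$\|s\|_B\le C(\|\nabla s\|_B+\|s\|_{B_0}).\tag{4.3}$$
Choose $B_0$ on which $\mathcal R$ is uniformly positive, and use $\|As\|^2=\|\nabla s\|^2+\langle\mathcal Rs,s\rangle$.

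(4) Let $L$ contain the exceptional compact set and an open subset of each component. The Weitzenböck formulas for $D$ and $A$ give
$$\|\nabla s\|^2+\|As\|_Z^2\le2\|Ds\|^2+C\|s\|_{\hat L}^2.$$
Use (4.3) to bound $s$ on $K$, and local invertibility on each slice to bound it on $\hat K\cap Z$. If $\mathcal R>0$ everywhere, then $\|As\|_Z\le\|Ds\|$, and the argument of (3) bounds $\|s\|_L$ by $C\|Ds\|$. So $\|s\|_W\le C\|Ds\|$. ∎

**Lemma 4.2.** *Suppose that $D$ satisfies (NP) and $A$ is locally invertible. Then there is a compact $L'\subset\hat X$ with*
$$\|s\|_W\le C(\|Ds\|+\|s\|_{L'}).\tag{4.4}$$
*Consequently $N_e$ is finite-dimensional and $D(W)=N^\perp$.*

*Proof.* Put $L_Y=L\cap Y$. Since $\ker A=0$, the range of $A$ is dense. By local invertibility, (S2) and Rellich's theorem, the map $Av\mapsto v|_{L_Y}$ extends to a compact operator $B$ on $L^2(Y)$. Also $e^{-b|A|}\to0$ strongly as $b\to\infty$. Hence $\epsilon(b):=\|Be^{-b|A|}\|\to0$.

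Let $s\in C_c^\infty(\hat X)$. On $Z$ write $s=s'+s''$, where
$$s'(u)=e^{-u|A|}\,1_{(-\infty,0)}(\Gamma A)\,s(0).$$
Then $Ds'=0$. The identity (4.1) holds for $s''$, since $\partial_us''$ and $As''$ are in $L^2(Z)$ and the term at infinity vanishes. Its boundary term is non-negative. Hence
$$\|As''\|_Z\le\|Ds\|,\qquad \|As'\|_Z\le\|As\|_Z+\|Ds\|\le C\|s\|_W.$$
Since $s'(u+b)|_{L_Y}=Be^{-b|A|}As'(u)$, we obtain
$$\|s\|_{[b,\infty)\times L_Y}\le C\|Ds\|+C\epsilon(b)\|s\|_W.$$
For large $b$ the last term can be absorbed. This gives (4.4) with $L'=\hat L\cap\{u\le b\}$.

The restriction $W\to L^2(L')$ is compact. So $D:W\to L^2$ has finite-dimensional kernel and closed range. The range is the closure of $D(C_c^\infty)$, which is $N^\perp$. ∎

## 5. The large-time limit

**Proposition 5.1.** *Suppose that $D_0,D_1$ coincide at infinity and satisfy (NP), and that $A_0,A_1$ are locally invertible. Then*
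$$\lim_{t\to\infty}S(t)=\operatorname{ind}_eD_1-\operatorname{ind}_eD_0.$$

*Proof.* We omit $j$ when treating one operator at a time.

**Step 1: removing the index.** We set up a Grushin problem (cf. [SZ]). Choose an augmentation such that $F$ restricts to isomorphisms
$$N_e^+\to\mathcal F^-,\qquad N^-\to\mathcal F^+.$$
This is possible by unique continuation. Put $\mathcal W=W\oplus\mathcal F$.

The map $\mathbf D^+:\mathcal W^+\to\mathcal H^-$ is bijective. Indeed, $D^+(W^+)=(N^-)^\perp$ by Lemma 4.2, the map $F^*$ sends $\mathcal F^+$ isomorphically onto a complement of this space, and $F$ is bijective on $N_e^+$. This has two consequences.

* The finite-dimensional kernel $\mathcal N$ of $\mathbf D$ on $\mathcal W$ lies in the odd part $\mathcal W^-$.
* The kernel of $\mathbf D$ on $\mathcal H$ is zero. Its even part vanishes by injectivity, and its odd part is orthogonal to the range of $\mathbf D^+$.

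Let $\mathbf D(x)$ be obtained by replacing $F$ with $xF$, $0\le x\le1$. The difference $\mathbf D(x)^2-\mathbf D(0)^2$ is bounded and has finite rank. By Duhamel's formula the difference of the heat operators is trace class, and
$$\frac d{dx}\operatorname{Str}\big(e^{-t\mathbf D(x)^2}-e^{-t\mathbf D(0)^2}\big)=-t\operatorname{Str}\big((\mathbf D\dot{\mathbf D}+\dot{\mathbf D}\mathbf D)e^{-t\mathbf D^2}\big)=0,$$
because this is the supertrace of a supercommutator. Since $\dim\mathcal F^+-\dim\mathcal F^-=-\operatorname{ind}_eD$, (S3) gives
$$S(e^{-t\lambda^2};\mathbf D)=S(t)-(\operatorname{ind}_eD_1-\operatorname{ind}_eD_0).$$
It remains to prove that $S(f_\delta;\mathbf D)\to0$ as $\delta\to0$, for every even $f\in\mathcal S$.

**Step 2: resolvent bounds.** Choose a projection of $\mathcal W$ onto $\mathcal N$ of the form $\Pi w=\sum\langle w,y_i\rangle e_i$, with $y_i\in C_c^\infty\oplus\mathcal F$. Since $\mathbf D:\mathcal W\to\mathcal H$ has closed range,
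$$\|(1-\Pi)w\|_{\mathcal W}\le C\|\mathbf Dw\|.$$
Let $R=(\mathbf D/\delta\pm i)^{-1}$, with either sign. Then $\|\mathbf DR\|\le\delta$. Also $R\to0$ strongly as $\delta\to0$, because $\mathbf D$ has no kernel on $\mathcal H$. Put
$$\omega=\delta+\sum\|Ry_i\|,$$
summing over $i$ and over both operators. Then $\omega\to0$, and
$$\|(1-\Pi)R\|_{\mathcal H\to\mathcal W}\le C\delta,\qquad\|\Pi R\|_{\mathcal H\to\mathcal W}\le C\omega.\tag{5.1}$$

With $\Omega$ as in Lemma 3.1 and $k\in\{1,m\}$, write $1_\Omega R^k=Q_k+P_k$, where
$$Q_k=1_\Omega(1-\Pi)R^k,\qquad P_k=1_\Omega\Pi R^k.$$
By (NP) and (5.1), with constants independent of $r$ and $\delta$,
$$\|Q_k\|\le C\delta,\qquad\|P_k\|_1\le C\omega,\qquad\operatorname{ran}P_k\subset\mathcal H^-.\tag{5.2}$$

**Step 3: the estimate along the strip.** We claim that
$$\|Q_m\|_1\le Cr\,\omega^{1/2}.\tag{5.3}$$
Let $\|v\|=1$ and $w=(1-\Pi)R^mv$. For $1\le k\le m-1$ we have $\mathbf D^kw=R\,\mathbf D^kR^{m-1}v$. So (5.1) gives
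$$\|w\|_{\mathcal W}\le C\delta,\qquad\|\mathbf D^kw\|_{\mathcal W}\le C\delta\omega\quad(1\le k\le m-1).\tag{5.4}$$

Let $s$ be the section component of $w$. Let $K'$ be a compact neighbourhood of $K$, and put $K'_Y=K'\cap Y$. On $Z$ the operator $\mathbf D$ acts as $D$. By (NP), every $x\in W$ satisfies
$$\|\partial_ux\|_Z\le\|Dx\|+\|Ax\|_Z\le C\|x\|_W.$$
Hence
$$\|s\|_{\hat K'}+\|\partial_us\|_Z\le C\delta,\qquad\|\partial_uDs\|_Z\le C\delta\omega.$$

For $l\ge2$, choose $\psi_l(u)\in[0,1]$ equal to $0$ for $u\le l/4$ and to $1$ for $u\ge l/2$, with $|\psi_l'|\le C/l$. Then $\psi_l\partial_us$ lies in $L^2(\mathbb R\times Y)$, and
$$\|D(\psi_l\partial_us)\|\le C\delta(\omega+1/l).$$
By essential self-adjointness, the cylinder version of (4.1) applies to this section. So $\|A(\psi_l\partial_us)\|$ obeys the same bound. Local invertibility on each slice gives
$$\|\partial_us\|_{[l/2,\infty)\times K'_Y}\le C\delta(\omega+1/l).$$
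Integrating the derivative of $\|s(u)\|^2_{K_Y'}$ from $u$ to infinity, we get, for $u\ge l/2$,
$$\|s(u)\|_{K'_Y}^2\le2\|s\|_{\hat K'}\,\|\partial_us\|_{[l/2,\infty)\times K'_Y}\le C\delta^2(\omega+1/l).$$

Combine this with (5.4) and (S2). On a neighbourhood of the block $B_l=[l,l+1]\times(K\cap Y)$, the $H^{m-1}$-norm of $s$ is at most $C\delta(\omega+1/l)^{1/2}$. The constant is independent of $l$ by translation invariance. Since $m-1>\dim X$, the restriction of $(1-\Pi)R^m$ to $B_l$ has trace norm at most $C\delta(\omega+1/l)^{1/2}$.

The remaining part consists of $\hat K\cap\{u\le2\}$ and $\mathcal F$. It contributes at most $C\delta$, by (5.4), (S2) and the smoothness of the range of $F^*$. Summing, and using $\delta\le\omega$,
$$\|Q_m\|_1\le C\delta+C\delta\sum_{2\le l\le2r/\delta}\big(\omega^{1/2}+l^{-1/2}\big)\le Cr\,\omega^{1/2}.$$
This proves (5.3).

**Step 4: conclusion.** By (5.2) and (5.3), $\|1_\Omega R_j^m\|_1\le Cr\omega^{1/2}$. Next,
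$$R_1^mV1_\Omega R_0=(Q_m+P_m)^*\,V\,(Q_1+P_1),$$
where the left factor is formed from $R_1^*$ and the right factor from $R_0$.

The term $P_m^*VP_1$ vanishes, because $V$ is odd and both ranges lie in the odd part. The other three terms have total trace norm at most
$$C\big(\|Q_m\|_1\|Q_1\|+\|P_m\|_1\|Q_1\|+\|Q_m\|\|P_1\|_1\big)\le Cr\delta\,\omega^{1/2}.$$
The same argument bounds $R_1V1_\Omega R_0^m$.

Lemma 3.1 now gives $\|S\|(f_\delta)\le Cr\omega^{1/2}|f|$ for even $f$ of band $r$. By (S4), $S(f_\delta;\mathbf D)=O(\omega^{1/2})$ for every even Schwartz function $f$. ∎

**Proof of Theorem B.** By Lemma 4.1(1), $D_1$ satisfies (NP). Suppose first that $A_1$ is locally invertible. Then the formula follows from Theorem A, (3.2) and Proposition 5.1.

Reversing the grading changes the sign of $S(t)$ and replaces $\operatorname{ind}_eD$ by $\dim N_e^--\dim N^+$. Adding the two instances of Proposition 5.1 gives
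$$\dim(N_e/N)\text{ is the same for }D_0\text{ and }D_1.\tag{5.5}$$

To see that $A_1$ is indeed locally invertible, apply (5.5) to the operators $\left(\begin{smallmatrix}0&A_j\\A_j&0\end{smallmatrix}\right)$ on the manifolds $Y_j$, which have empty boundary. For $j=0$, local invertibility gives (NP) and $N_e=0$. For $j=1$ we therefore get (NP) and $N_e=N=0$. By Lemma 4.2, this operator is bounded below on its space $W$. With (NP), that is local invertibility of $A_1$.

Finally, we show that the space of APS solutions on $X$ lies between $N$ and $N_e$. Together with (5.5), this proves the last assertion of the theorem.

Solving $Ds=0$ on $Z$ by the spectral theorem shows that an element of $N$ satisfies the APS conditions and equals $e^{-u|A|}s(0)$ on $Z$. Conversely, extend an APS solution to $\hat X$ by this formula, and multiply it by $\psi(u/b)$, where $\psi=1$ for $u\le1$ and $\psi=0$ for $u\ge2$. The resulting sections $s_b\in\operatorname{dom}D$ satisfy $\|Ds_b\|=O(b^{-1/2})$. They are eventually constant on each compact set. By (4.4) they converge in $W$, so the extension lies in $N_e$. ∎

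## 6. The Fredholm case and the Braverman–Shi conjecture

**Proof of Theorem C.** Take $a$ and $\vartheta$ as in (2.3), and let $0<\epsilon<a$. Define $D^\epsilon$ by replacing $A$ on $Z$ with $A+\epsilon\theta(u)$, where $\theta=0$ for $u\le\frac12$ and $\theta=1$ for $u\ge1$. On the collar together with $Z$,
$$D^{\epsilon,+}=p\,(-\partial_u+A+\epsilon)\,p^{-1},\qquad p(u)=\exp\Big(\epsilon\int_0^u(\theta-1)\Big),$$
and $p^{\pm1}$ is bounded.

A solution of $D^{\epsilon,+}s=0$ on $Z$ has the form $p(u)e^{u(A+\epsilon)}s(0)$. It is square integrable exactly when $1_{[0,\infty)}(A)s(0)=0$. For $D^{\epsilon,-}$ one obtains the adjoint condition. So the $L^2$-kernels of $D^{\epsilon,\pm}$ are the two APS kernels.

We check that the range of $D^{\epsilon,+}$ has finite codimension. Let $h\in L^2(\hat X,E^-)$. The operator $-\partial_u+A+\epsilon$ is invertible on $\mathbb R\times Y$. Conjugating its inverse by $p$ and cutting off in the collar, we find $w\in\operatorname{dom}D^{\epsilon,+}$, linear in $h$, such that $h-D^{\epsilon,+}w$ is supported in $X$. For $h$ in a subspace of finite codimension, this remainder equals $D^+s$ with $s$ in the APS domain. Extending $s$ by $p(u)e^{u(A+\epsilon)}s(0)$ shows that $h$ lies in the range.

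Thus $D^\epsilon$ is Fredholm, and $\operatorname{ind}_eD^\epsilon=\operatorname{ind}_{\rm APS}D$ by Lemma 4.1(2). Apply Theorem B to $X_j\cup([0,2]\times Y_j)$:
$$\operatorname{ind}_{\rm APS}D_1-\operatorname{ind}_{\rm APS}D_0=\int^{\rm rel}\alpha^\epsilon-\tfrac12\eta(A_1+\epsilon,A_0+\epsilon).$$

Let $\epsilon\downarrow0$. The local term tends to $\int^{\rm rel}\alpha$. The small-time expansion in Theorem A is uniform in $\epsilon$, and its coefficients depend continuously on $\epsilon$. So the contribution of $t\le1$ to $\eta$ is continuous at $\epsilon=0$.

For $t\ge1$, put
$$e(x)=\frac1{\sqrt\pi}\int_1^\infty t^{-1/2}xe^{-tx^2}dt=\operatorname{sign}(x)\operatorname{erfc}|x|.$$
By (2.3), the contribution of $t\ge1$ is
$$\tau\big(\vartheta\, e(\cdot+\epsilon)\big)+(h_1-h_0)\,e(\epsilon)\ \longrightarrow\ \tau(\vartheta e)+h_1-h_0.$$
Hence $\eta(A_1+\epsilon,A_0+\epsilon)\to\eta(A_1,A_0)+h_1-h_0$. ∎

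**Proof of Corollary D.** An almost compact cobordism is a graded strongly Callias-type operator $\mathcal D$ on a manifold $X$ with boundary $Y_0\sqcup Y_1$ and boundary operator $\mathcal A_0\oplus(-\mathcal A_1)$. Outside a compact set, $X$ is a product $[0,\ell]\times U$ and $\mathcal D$ is a product. Self-adjoint strongly Callias-type operators on manifolds without boundary have discrete spectrum, and APS problems for strongly Callias-type operators are Fredholm [BS1, BS2].

Our $\alpha$ agrees with the integrand used in those papers. If $\dim X$ is odd, both vanish. If $\dim X$ is even, the Callias potential is odd and anticommutes with Clifford multiplication. It therefore adds to $\mathcal D^2$ only terms of order at most one in Getzler's filtration, and does not change the local index density [BGV, Ch. 4].

Apply Theorem C with $X_1=X$ and with $X_0=[0,\ell]\times Y_0$ carrying the product operator. Put $k_j=\dim\ker\mathcal A_j$. Separation of variables on $X_0$ shows that the APS kernel is zero and the adjoint kernel is $\ker\mathcal A_0$. Also $\alpha=0$ on $X_0$. The two boundary operators are $\mathcal A_0\oplus(-\mathcal A_1)$ and $\mathcal A_0\oplus(-\mathcal A_0)$. Hence
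$$\operatorname{ind}_{\rm APS}\mathcal D+k_0=\int_X\alpha-\tfrac12\big(-\eta(\mathcal A_1,\mathcal A_0)+k_1-k_0\big).$$
This rearranges to $\eta=\eta_{\rm BS}$. ∎

## 7. Complete metrics of positive scalar curvature

We prove Theorem E. By the Lichnerowicz formula and Lemma 4.1(3), $A_g^P$ and $A_g^{\rm triv}$ are locally invertible. So $\rho_P(g)$ exists by Theorem A. Fix a compact connected smooth domain $K\subset M$ such that $P$ is trivial outside a compact subset of its interior.

**Step 1: $\rho_P$ is continuous.** Let $g_i\to g$, with relative traces $\tau_i$ and $\tau$.

The constant in (2.2) depends only on interior elliptic estimates and on local invertibility over a fixed compact set. Since $\operatorname{scal}_{g_i}\ge0$ everywhere, (4.3) bounds the local invertibility constant in terms of $g_i$ on a fixed compact domain. So (2.2) holds uniformly in $i$. In particular, the $\tau_i$ are equicontinuous on $\mathcal S$, and $|\Theta_i(t)|\le C/t$ for $t\ge1$.

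Let $f$ have band $r$. Embed a compact domain containing the $(2r+1)$-neighbourhood of $K$ for $g$ into its double. Extend $P$ trivially, and extend the metrics so that they converge smoothly. For large $i$, (S1) identifies $\tau_i(f)$ with the corresponding difference of traces on this closed manifold. Hence $\tau_i(f)\to\tau(f)$. By equicontinuity the same holds for all $f\in\mathcal S$.

There is $r_0>0$ such that $P$ is trivial on every $g_i$-ball of radius $2r_0$, for all large $i$. Thus $\tau_i$ vanishes on functions of band $r_0$. It follows that $\Theta_i(t)=O(t^\infty)$ as $t\to0$, uniformly in $i$. Dominated convergence gives $\rho_P(g_i)\to\rho_P(g)$.

**Step 2: $\rho_P$ takes values in a fixed discrete subset of $\mathbb Q$.** Equip the closed spin manifold $\partial(K\times[0,1])$ with the $G$-bundle that is $P$ on $K\times\{0\}$ and trivial elsewhere. Its class lies in the kernel of $\Omega_n^{\rm spin}(BG)\to\Omega_n^{\rm spin}$, which is a finite group. So, for some $d\ge1$, the union of $d$ copies bounds a compact spin manifold over $BG$.

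Attach $d$ copies of $(M\setminus\operatorname{int}K)\times[0,1]$ to this manifold along the copies of $\partial K\times[0,1]$. We obtain a spin bordism $X$ from $d$ copies of $(M,P)$ to $d$ copies of $M$ with the trivial bundle. Its $G$-bundle is trivial outside a compact set.

Given $g\in\operatorname{Riem}^+(M)$, choose a metric on $X$ that is the product of $g$ with an interval near the boundary and outside a compact set. Let $D_1$ and $D_0$ be the Dirac operators twisted by the associated flat bundle and by the trivial bundle of the same rank. Theorem B applies by Lemma 4.1(4). The two index densities agree pointwise. Therefore
$$\tfrac d2\,\rho_P(g)\in\mathbb Z.$$
Since $d$ does not depend on $g$, Steps 1 and 2 prove part 1.

**Step 3: $\rho_P$ is unbounded under the hypotheses of part 2.** We use the construction of [BG, PS]. Let $\gamma\in\pi_1M$ have finite order $q$ and non-trivial holonomy. Enlarge $K$ so that $\gamma$ comes from a homomorphism $\mathbb Z/q\to\pi_1K$.

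Let $\Lambda=S^{4k+3}/(\mathbb Z/q)$ be the round lens space on which a $q$-th root of unity $z$ acts by
$$\operatorname{diag}(z,z^{-1},\dots,z,z^{-1})\in SU(2k+2).$$
It has an induced spin structure and an induced $G$-bundle. The formula for eta invariants of spherical space forms [Do, BG] gives
$$\rho(\Lambda)=\pm\frac2q\sum_{z^q=1,\ z\ne1}\frac{\chi_{\rm reg}(\operatorname{hol}z)-|G|}{|1-z|^{2k+2}},$$
where $\chi_{\rm reg}$ is the regular character of $G$. Every summand is non-positive and at least one is negative. So $\rho(\Lambda)\neq0$.

The group $\Omega^{\rm spin}_{4k+3}(B\mathbb Z/q)$ is finite, so some number $a\ge1$ of copies of $\Lambda$ bounds over $B\mathbb Z/q$. For each $i\ge1$, the disjoint union of $K\times[0,1]$ with $i$ such null-bordisms is a spin bordism over $B\pi_1K$, relative to the boundary, from $K\sqcup ia\Lambda$ to $K$.

We apply the standard bordism argument [GL1, RS]. Interior surgeries over $B\pi_1K$ make the inclusion of the outgoing copy of $K$ $2$-connected. Since $\dim K\ge5$, handle cancellation then presents the bordism as the trace of interior surgeries of codimension at least three on $K\sqcup ia\Lambda$.

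By the surgery theorem in Gajer's form [Ga, Wa], a metric of positive scalar curvature extends over such a trace, with positive scalar curvature and product form near both ends. The construction is local, and gives the product metric away from the surgeries.

Starting from $g\in\operatorname{Riem}^+(M)$, we obtain $g_i\in\operatorname{Riem}^+(M)$, equal to $g$ outside $K$. We also obtain a complete spin bordism of positive scalar curvature from $(M,g)\sqcup ia\Lambda$ to $(M,g_i)$. The $G$-bundles extend over it, trivially outside a compact set.

On this bordism the twisted and the trivially twisted Dirac operators have extended index zero, by Lemma 4.1(4). Their index densities agree. Theorem B gives
$$\rho_P(g_i)=\rho_P(g)+ia\,\rho(\Lambda).$$
By part 1, the $g_i$ lie in distinct connected components of $\operatorname{Riem}^+(M)$.

**Step 4: the moduli space.** Suppose that $\pi_1M$ is finitely generated. Up to isomorphism, there are then finitely many choices of orientation, spin structure, and principal $G$-bundle trivial outside a compact set. Diffeomorphisms permute these choices. The maximum of $|\rho|$ over all of them is locally constant and invariant under $\operatorname{Diff}(M)$. By Step 3 it is unbounded. It descends to a locally constant function with infinitely many values on the quotient. ∎

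## References

[APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I*, Math. Proc. Cambridge Philos. Soc. 77 (1975).

[BB] C. Bär, L. Bandara, *First-order elliptic boundary value problems on manifolds with noncompact boundary*, arXiv:2401.17784.

[BG] B. Botvinnik, P. Gilkey, *The eta invariant and metrics of positive scalar curvature*, Math. Ann. 302 (1995).

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BiS] M. Birman, M. Solomyak, *Double operator integrals in a Hilbert space*, Integral Equations Operator Theory 47 (2003).

[BS1] M. Braverman, P. Shi, *The Atiyah–Patodi–Singer index on manifolds with non-compact boundary*, arXiv:1706.06737.

[BS2] M. Braverman, P. Shi, *An APS index theorem for even-dimensional manifolds with non-compact boundary*, arXiv:1708.08336.

[C1] G. Carron, *Un théorème de l'indice relatif*, Pacific J. Math. 198 (2001). For related trace-class results on Laplace-type operators, see also his *Déterminant relatif et la fonction Xi*, Amer. J. Math. 124 (2002).

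[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[CSZ] S. Cecchini, M. Seyedhosseini, V. F. Zenobi, *Relative torsion and bordism classes of positive scalar curvature metrics on manifolds with boundary*, arXiv:2009.13718.

[CWY] S. Chang, S. Weinberger, G. Yu, *Positive scalar curvature and a new index theory for noncompact manifolds*, arXiv:1506.03859.

[Do] H. Donnelly, *Eta invariants for G-spaces*, Indiana Univ. Math. J. 27 (1978).

[FH] J. Fox, P. Haskell, *The Atiyah–Patodi–Singer theorem for perturbed Dirac operators on even-dimensional manifolds with bounded geometry*, New York J. Math. 11 (2005).

[Ga] P. Gajer, *Riemannian metrics of positive scalar curvature on compact manifolds with boundary*, Ann. Global Anal. Geom. 5 (1987).

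[GL1] M. Gromov, H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980).

[GL2] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).

[HMM] A. Hassell, R. Mazzeo, R. Melrose, *A signature formula for manifolds with corners of codimension two*, Topology 36 (1997).

[M1] W. Müller, *On the $L^2$-index of Dirac operators on manifolds with corners of codimension two I*, J. Differential Geom. 44 (1996).

[M2] W. Müller, *Relative zeta functions, relative determinants and scattering theory*, Comm. Math. Phys. 192 (1998).

[PS] P. Piazza, T. Schick, *Groups with torsion, bordism and rho invariants*, Pacific J. Math. 232 (2007).

[RS] J. Rosenberg, S. Stolz, *Metrics of positive scalar curvature and connections with surgery*, in Surveys on Surgery Theory, vol. 2, Princeton, 2001.

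[S1] P. Shi, *The relative eta invariant for a pair of Dirac-type operators on non-compact manifolds*, arXiv:2002.03483.

[S2] P. Shi, *Relative eta invariant and uniformly positive scalar curvature on non-compact manifolds*, arXiv:2402.02398.

[SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).

[Wa] M. Walsh, *Metrics of positive scalar curvature and generalised Morse functions, Part I*, Mem. Amer. Math. Soc. 209 (2011).
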